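# Branched spines, Kuperberg's invariant and the WRT invariants of all simple Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Hennings invariant of the small quantum group of any simple Lie algebra is $|H_1(M)|^N$ times the projective Witten–Reshetikhin–Turaev (WRT) invariant, where $N$ is the number of positive roots. We also compare three constructions for an arbitrary finite-dimensional Hopf algebra: the pentagon state sum on a branched spine, Kuperberg's invariant, and the surgery invariant of the Drinfeld double. It follows that Kuperberg's invariant is a gauge invariant for every closed framed 3-manifold, and that the state sum of a quantum Borel algebra computes the WRT invariant of rational homology spheres.

## 1. Introduction

Throughout, $M$ is a closed connected oriented 3-manifold, and $|H_1(M)|$ means $0$ when $H_1(M;\mathbb Z)$ is infinite.

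Let $H$ be a finite-dimensional Hopf algebra. Mihalache, Suzuki and Terashima [MST] define a state sum $Z$ by placing a solution of the pentagon equation at each vertex of a branched spine with integer weights. They leave open its relation to Kuperberg's invariant $\mathrm{Ku}(M,f;H)$ of framed manifolds [Ku]. For the quantum Borel algebra of $\mathfrak{sl}_2$, they conjecture that $Z$ is $|H_1(M)|$ times the $SO(3)$ WRT invariant, up to a power of the quantum parameter. The hope of obtaining WRT invariants from spines in this way motivates the calculus of moves of Muramatsu, Suzuki and Taguchi [MuST].

### Previous results

* Chen, Kuppum and Srinivasan [CKS] proved Kerler's conjecture that, for $\mathfrak{sl}_2$, the Hennings invariant is $|H_1(M)|$ times the WRT invariant. A higher-rank analogue was anticipated in [CYZ]. Cheong, Doser, Gray and Sawin [CDGS] obtained it for integral homology spheres.
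* Chang and Cui [CC] identified $\mathrm{Ku}$ with the Hennings invariant of the double $D(H)$, assuming that $D(H)$ is ribbon, for one framing of each manifold. Sawin [Sa] conjectured a version for all $H$ and all framings.
* Chang, Ng and Wang [CNW, Question 1.1] asked whether $\mathrm{Ku}(M,f;H)$ is a *gauge invariant*, that is, depends only on the tensor category $\operatorname{Rep}H$. For general $H$ this was known for genus one, for a family of genus two [CNW], and for further examples such as the Weeks manifold [W].

### New results

Let $\mathfrak g$ be a complex simple Lie algebra of rank $r$, with $N$ positive roots and root lattice $Q$. Short roots have square length $2$. Let $\ell$ be odd, greater than the Coxeter number, and coprime to $\det((\alpha_i,\alpha_j))$. Put $\zeta=e^{2\pi i/\ell}$; other primitive roots follow by Galois conjugation. Let $\mathfrak u=u_\zeta(\mathfrak g)$ be the small quantum group, and let $\tau$ be the projective WRT invariant, whose colours lie in $Q$.

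**Theorem A.** For every $M$,
$$\mathrm{Hen}_{\mathfrak u}(M)=|H_1(M)|^{N}\,\tau(M).$$

Let $q$ be the eigenvalue of $S^2$ on the integrals of $H$. A framed link is *even* if all its framings are even. For such links the Hennings evaluation $J_{D(H)}$ needs no ribbon element (§5.1).

**Theorem B.** Let $M$ be surgery on an even link $L$, and let $f$ be a framing whose spin structure extends over the trace of the surgery. There is an integer $d=d(L,f)$ such that
$$\mathrm{Ku}(M,f;H)=q^{d}J_{D(H)}(L)$$
for every finite-dimensional Hopf algebra $H$ over any field. Moreover, $\mathrm{Ku}(M,f;H)$ is a gauge invariant for every closed framed 3-manifold.

**Theorem C.** For every weighted branched triangulation $(\mathcal T,k)$ of $M$ (§6), there is a framing $f$ of $M$ such that $Z(\mathcal T,k;H)=\mathrm{Ku}(M,f;H)$ for all $H$. In particular, $Z$ is a gauge invariant.

**Theorem D.** Let $H=\mathfrak u^{\le0}$ be the quantum Borel algebra. Up to powers of $\zeta$, both $Z(\mathcal T,k;H)$ and $\mathrm{Ku}(M,f;H)$, for every framing $f$, equal
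$$\gamma(M)\,|H_1(M)|^N\,\tau(M).$$
Here $\gamma(M)$ is the Gauss sum (9). If $|H_1(M)|$ is coprime to $\ell$, it is the sign $\left(\frac{|H_1(M)|}{\ell}\right)^r$, a power of a Jacobi symbol.

This proves a corrected form of the conjecture of [MST], in every rank. The factor $\gamma$ cannot be omitted (§7).

**Corollary E.** If $|H_1(M)|$ is coprime to $\ell$, then $\tau(M)\in\mathbb Z[\zeta]$.

Integrality was known for $\mathfrak{sl}_2$ [BL], for prime $\ell$ [Le], and for integral homology spheres [HL].

Two framing comparisons are not made here. We do not compute $d$, so Theorem B gives Sawin's conjecture up to the normalization of the integer part of the framing. We also do not compare the framing in Theorem C with the one that [BP, MST] attach to $(\mathcal T,k)$. None of the stated results needs either comparison.

## 2. Conventions

We use standard facts on integrals from [Ra]. Fix $\Lambda\in H$ and $\lambda\in H^*$ with
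$$h\Lambda=\varepsilon(h)\Lambda,\qquad \lambda(h_{(1)})h_{(2)}=\lambda(h)1,\qquad\lambda(\Lambda)=1 .$$
We call $\lambda$ a right cointegral. Then
$$\lambda\big(S(h)\Lambda_{(1)}\big)\Lambda_{(2)}=h. \tag{1}$$

Let $A$ be a finite-dimensional unimodular ribbon Hopf algebra with pivot $\kappa$ and right cointegral $\lambda_A$. Present a framed link $L$ as the closure of a string link. The *Hennings evaluation* $J_A(L)$ is obtained by applying $\lambda_A$ to each factor of the universal invariant of the string link. It is independent of orientations, multiplicative under split union, and invariant under handle slides [He, KR]. Using $\operatorname{tr}_V(\kappa^{-1}\,\cdot\,)$ in place of $\lambda_A$ colours a component by the module $V$.

Let $U_\pm$ be the $\pm1$-framed unknots. Let $b_\pm$ count the positive and negative eigenvalues of the linking matrix $B$ of $L$. For factorizable $A$ we have $J_A(U_\pm)\neq0$, and the Hennings invariant of the surgered manifold is
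$$\mathrm{Hen}_A(M)=J_A(L)\,J_A(U_+)^{-b_+}J_A(U_-)^{-b_-}.$$

## 3. Proof of Theorem A

We deform to generic weights, as in the theory of unrolled quantum groups [CGP, DGP]. The new step is to deform along a vector annihilated by all rows of the linking matrix except one. This converts one component at a time from the cointegral to the WRT colour.

### 3.1. Quantum groups

Write $\zeta^z=e^{2\pi iz/\ell}$. Let $\rho$ be half the sum of the positive roots, and put
$$\bar\rho=(1-\ell)\rho\in Q,\qquad \delta(x)=\prod_{\alpha>0}\big(\zeta^{(x,\alpha)}-\zeta^{-(x,\alpha)}\big)\quad(x\in\mathfrak h^*).$$
Then $\delta(\bar\rho)=\delta(\rho)\ne0$.

Let $\bar U$ be the De Concini–Kac algebra on $E_i,F_i,K_\beta$ $(\beta\in Q)$, modulo the $\ell$-th powers of the root vectors. The coproduct is
$$\Delta E_i=E_i\otimes K_{\alpha_i}+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_{-\alpha_i}\otimes F_i .$$
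For $\xi\in\mathfrak h^*$ put
$$\mathfrak u_\xi=\bar U/\big(K_{\ell\beta}-\zeta^{\ell(\beta,\xi)}:\beta\in Q\big),$$
so that $\mathfrak u_0=\mathfrak u$. These algebras share the PBW basis $F^aK_\beta E^b$, where $a,b\in\{0,\dots,\ell-1\}^N$ and $\beta$ runs over representatives of $Q/\ell Q$ including $0$. The structure constants are continuous in $\xi$, and continuity below refers to this basis. Let $t_\xi\in\mathfrak u_\xi^*$ be the coefficient of $F^{\rm top}E^{\rm top}$, where "top" means that all exponents are $\ell-1$.

A *weight module* is a finite-dimensional $\mathfrak h^*$-graded $\bar U$-module on which $K_\beta$ acts in degree $\nu$ by $\zeta^{(\beta,\nu)}$. The same formula defines an operator $K_x$ for every $x\in\mathfrak h^*$. The baby Verma module $\mathcal V(\nu)$ has highest weight vector $v_\nu$ and basis $F^av_\nu$. Summing over this basis gives
$$\operatorname{tr}_{\mathcal V(\nu)}(K_{-2x})=\zeta^{-2(x,\nu+\bar\rho)}\,\frac{\delta(\ell x)}{\delta(x)}. \tag{2}$$

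We use three known facts.

**(a)** The algebra $\mathfrak u$ is a factorizable ribbon Hopf algebra with pivot $K_{2\bar\rho}$. The functional $t_0$ is a trace, and $t_0(K_{-2\bar\rho}\,\cdot\,)$ is a right cointegral [Ly, DGP].

**(b)** Weight modules form a ribbon category with pivot $K_{2\bar\rho}$. The $R$-matrix is the quasi-$R$-matrix $\Theta\in\mathfrak u^+\otimes\mathfrak u^-$, followed by multiplication by $\zeta^{(\nu,\nu')}$ in bidegree $(\nu,\nu')$. For weights in $Q$ this is the ribbon structure of $\mathfrak u$ [DGP].

**(c)** The module $\mathcal V(\nu)$ is reducible if and only if, for some $\alpha>0$, the number $\zeta^{2(\nu+\rho,\alpha)}$ is an $\ell$-th root of unity other than $1$ [DK, §3.2].

Let
$$\mathcal A=\{\mu\in Q: 0<\langle\mu+\rho,\alpha^\vee\rangle<\ell\text{ for all }\alpha>0\}.$$
For $\mu\in\mathcal A$, the simple quotient $V_\mu$ of $\mathcal V(\mu)$ is the Weyl module. Its quantum dimension is $d_\mu=\delta(\mu+\rho)/\delta(\rho)$. Let $\langle L\rangle$ be the evaluation of $L$ with every component coloured by $\omega=\sum_{\mu\in\mathcal A}d_\mu V_\mu$. It is invariant under handle slides, and by definition [Le]
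$$\tau(M)=\langle L\rangle\langle U_+\rangle^{-b_+}\langle U_-\rangle^{-b_-}.$$

The next lemma is a form of the known formula for modified dimensions. We include a proof.

**Lemma 1.** There is a constant $c\neq0$ such that, whenever $\delta(\ell\xi)\ne0$,
$$t_\xi=\frac{c}{\delta(\ell\xi)}\sum_{\mu\in Q/\ell Q}\delta(\mu+\xi+\rho)\operatorname{tr}_{\mathcal V(\mu+\xi)}. \tag{3}$$

*Proof.* First, $t_\xi$ is a trace. On the triangular decomposition it factors as $\phi^-\otimes\phi^0_\xi\otimes\phi^+$, where $\phi^0_\xi(K_\beta)=0$ unless $\beta\in\ell Q$. Commuting $E_i$ past $F^a$ only adds terms of lower $F$-degree. Hence
$$t_\xi([E_i,F^aK_\beta E^b])=\phi^-(F^a)\,\phi^0_\xi(K_\beta)\,\phi^+([E_i,E^b]).$$
The last factor is independent of $\xi$, and vanishes because $t_0$ is a trace. The same argument applies to $F_i$. Finally, $t_\xi$ has weight zero, so it kills commutators with $K_\beta$.

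Define $P(\nu)$ by $E^{\rm top}F^{\rm top}v_\nu=P(\nu)v_\nu$. Every nonzero submodule of $\mathcal V(\nu)$ contains $F^{\rm top}v_\nu$. Thus $\mathcal V(\nu)$ is simple exactly when $P(\nu)\neq0$.

By the commutation relations, $\zeta^{-2(\ell-1)(\rho,\nu)}P(\nu)$ is a polynomial in the variables $y_i=\zeta^{-2(\alpha_i,\nu)}$, of multidegree at most $2(\ell-1)\rho$. By (c) it is nonzero and divisible by each polynomial
$$1-\zeta^{j-2(\rho,\alpha)}y^\alpha\qquad(\alpha>0,\ 1\le j<\ell).$$
These are distinct and irreducible, since roots are primitive in $Q$. Their product has multidegree exactly $2(\ell-1)\rho$. So $P(\nu)$ is a nonzero constant times $\delta(\ell(\nu+\rho))/\delta(\nu+\rho)$.

For $\nu\in\xi+Q$ the numerator is $\delta(\ell\xi)$. If this is nonzero, the $\mathcal V(\mu+\xi)$ are $\ell^r$ non-isomorphic simple $\mathfrak u_\xi$-modules of dimension $\ell^N$. By a dimension count, $\mathfrak u_\xi$ is semisimple and $t_\xi$ is a combination of their characters. Consider the weight idempotents
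$$e^\xi_\mu=\ell^{-r}\sum_{\beta\in Q/\ell Q}\zeta^{-(\beta,\mu+\xi)}K_\beta .$$
Evaluation on $F^{\rm top}e^\xi_\mu E^{\rm top}$ shows that the coefficient of $\operatorname{tr}_{\mathcal V(\mu+\xi)}$ is $\ell^{-r}/P(\mu+\xi)$. ∎

### 3.2. Converting one component

Put $\lambda_\xi=t_\xi(K_{-2\bar\rho}\,\cdot\,)$ and $C=(-1)^Nc\,\delta(\rho)$. Let $L=L_1\cup\dots\cup L_m$ have linking matrix $B$. Let $L'$ be a disjoint framed link coloured by modules $V_\mu$. Write $J(L;L')$ for the evaluation with $\lambda_0$ on $L$ and the given colours on $L'$, extended linearly in the colours.

**Proposition 2.** Suppose that $w\in\mathbb Q^m$ has no zero entry, that $w_m=1$, and that $Bw=(0,\dots,0,p)^T$. Then
$$J(L;L')=C\,p^N\,J\big(L\setminus L_m;\ L'\cup(L_m,\omega)\big).$$

*Proof.* **Step 1: deformation.** Cut $L$ open to a string link, leaving $L'$ closed. Choose a diagram in which both strands point upward at every crossing. Colour strand $i$ by any weight module with weights in $\xi_i+Q$.

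On modules with weights in $\xi+Q$ and $\xi'+Q$, the $R$-matrix is
$$\zeta^{-(\xi,\xi')}\,(K_{\xi'}\otimes K_\xi)\cdot\sum_{\mu,\nu\in Q/\ell Q}\zeta^{(\mu,\nu)}\,(e^\xi_\mu\otimes e^{\xi'}_\nu)\,\Theta .$$
The sum and its inverse lie in $\mathfrak u_\xi\otimes\mathfrak u_{\xi'}$ and depend continuously on $\xi,\xi'$.

Move all the factors $K_{\pm\xi_j}$ to the left in the product along each strand. This multiplies PBW monomials by continuous scalars that equal $1$ at the origin. For $j\ne i$, the signed number of crossings of strands $i$ and $j$ is $2B_{ij}$. Each self-crossing of strand $i$ contributes two factors, and crossings with $L'$ contribute none to strand $i$. So the tangle acts by
$$\Big(\bigotimes_i K_{2\sum_jB_{ij}\xi_j}\Big)\,X,\qquad X\in\bigotimes_i\mathfrak u_{\xi_i}.$$
The element $X$ is independent of the chosen modules and continuous in $(\xi_1,\dots,\xi_m)$. At the origin it is the universal invariant for $\mathfrak u$.

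Now take $\xi_i=w_i\xi$. The prefactor becomes $1\otimes\dots\otimes1\otimes K_{2p\xi}$. Put
$$Y(\xi)=(\lambda_{\xi_1}\otimes\dots\otimes\lambda_{\xi_{m-1}}\otimes\mathrm{id})X\in\mathfrak u_\xi .$$
Then $Y$ is continuous, and $J(L;L')=\lambda_0(Y(0))$.

**Step 2: scalars.** Let $\xi$ be small and off the root hyperplanes. By (3), each $\lambda_{\xi_i}$ is a combination of quantum traces of weight modules. Thus $K_{2p\xi}Y(\xi)$ acts on $\mathcal V(\mu+\xi)$ as a combination of partial quantum traces of module maps. It is therefore a module map, and hence a scalar $z_\mu(\xi)$.

Its matrix in the basis $F^av_{\mu+\xi}$ is continuous in $\xi$. So $Y(0)$ acts on $\mathcal V(\mu)$ by the scalar $z_\mu=\lim_{\xi\to0}z_\mu(\xi)$. Since $Y(0)\in\mathfrak u$, this scalar depends only on $\mu$ modulo $\ell Q$.

Choose $0\le a<\ell$ with $a\equiv\langle\mu+\rho,\alpha_i^\vee\rangle \pmod\ell$. The singular vector $F_i^av_\mu$ gives a nonzero $\mathfrak u$-map $\mathcal V(s_i(\mu+\rho)-\rho)\to\mathcal V(\mu)$. Hence $z_\mu$ is invariant under the $\rho$-shifted action of the Weyl group $W$.

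**Step 3: the limit.** On $\mathcal V(\mu+\xi)$ we have $K_{-2\bar\rho}Y(\xi)=z_\mu(\xi)K_{-2(\bar\rho+p\xi)}$. By (2) and (3),
$$\lambda_\xi(Y(\xi))=\frac{\delta(\ell p\xi)}{\delta(\ell\xi)}\cdot\frac{c}{\delta(\bar\rho+p\xi)}\sum_{\mu}\delta(\mu+\xi+\rho)\,\zeta^{-2(\bar\rho+p\xi,\ \mu+\xi+\bar\rho)}z_\mu(\xi),$$
where $\mu$ runs over fixed representatives of $Q/\ell Q$. The first quotient has $N$ factors, each tending to $p$. Therefore
$$J(L;L')=\frac{c\,p^N}{\delta(\rho)}\sum_{\mu\in Q/\ell Q}\delta(\mu+\bar\rho)\,\zeta^{-2(\bar\rho,\mu+\bar\rho)}z_\mu .$$

Modulo $\ell Q$, the shifted action on $\mu$ is the linear action on $\nu=\mu+\bar\rho$. The function $\delta$ is anti-invariant, and the Weyl denominator formula gives
$$\sum_{s\in W}\operatorname{sgn}(s)\,\zeta^{-2(\bar\rho,s\nu)}=(-1)^N\delta(\nu)\qquad(\nu\in Q).$$
The classes $\mu$ with $\delta(\mu+\rho)\ne0$ form free $W$-orbits, with $\mathcal A$ as a set of representatives. Summing over each orbit gives
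$$J(L;L')=C\,p^N\sum_{\mu\in\mathcal A}d_\mu^2z_\mu .$$
Colouring $L_m$ by $V_\mu$ gives $\operatorname{tr}_{V_\mu}(K_{-2\bar\rho}Y(0))=d_\mu z_\mu$. So the last sum is the evaluation with $L_m$ coloured by $\omega$. ∎

### 3.3. End of the proof

We claim that every framed link with $m$ components satisfies
$$J_{\mathfrak u}(L)=C^m(\det B)^N\langle L\rangle. \tag{4}$$
Both sides are invariant under handle slides. We may therefore replace $B$ by $T^{\mathsf T}BT$ for any $T\in SL_m(\mathbb Z)$.

If $\det B=0$, arrange that $(1,\dots,1)^T\in\ker B$. Proposition 2 with $p=0$ gives $J_{\mathfrak u}(L)=0$.

If $\det B\neq0$, we can arrange that every leading principal submatrix $B_j$ is invertible and that the last column of $B_j^{-1}$ has no zero entry. Indeed, this is a Zariski-open condition on $T\in SL_m(\mathbb C)$. It is nonempty because $B$ is $SL_m(\mathbb C)$-congruent to a multiple of the Cartan matrix of type $A_m$, and Cartan matrices of type $A$ have entrywise positive inverses. Since $SL_m(\mathbb Z)$ is Zariski dense, an integral $T$ exists.

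Now apply Proposition 2 successively to $L_m,\dots,L_1$, with $w$ the rescaled last column of $B_j^{-1}$. The corresponding value of $p$ is $\det B_j/\det B_{j-1}$, where $\det B_0=1$. The product telescopes, proving (4).

In particular, $J_{\mathfrak u}(U_\pm)=C(\pm1)^N\langle U_\pm\rangle$. Since $\det B=(-1)^{b_-}|H_1(M)|$, Theorem A follows. ∎

## 4. A special form of Kuperberg's invariant

We use the conventions of [CC, §3.1] and [CNW, §3]. Let $\Sigma$ be a Heegaard surface of genus $g$, oriented as the boundary of the lower handlebody. It carries oriented, based lower curves $\eta_1,\dots,\eta_g$ and upper curves $\mu_1,\dots,\mu_g$, crossing orthogonally.

A *combing* is a vector field $b$ on $\Sigma$ whose zeros are one point of index $2$ off the curves and a saddle at each base point. The outgoing directions of each saddle are tangent to its curve. For a point $p$ on a curve $c$, let $\theta_c(p)$ be the rotation of the tangent of $c$ relative to $b$, from the base point to $p$, measured in full turns.

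Call the combed diagram *simple* if:

* the total rotation along every curve is $1/2$;
* the base points of $\eta_i$ and $\mu_i$ are joined by pairwise disjoint arcs, which leave both curves on the left and meet the curves nowhere else.

As twist fronts, these arcs count $+1/2$ on $\eta_i$ and $-1/2$ on $\mu_i$. This is Kuperberg's admissibility condition, so the diagram determines a framing $f$. On $\Sigma$, away from the zeros and the arcs, the first vector of $f$ is $b$ and the second is never the positive normal.

For a simple diagram no tilt automorphisms occur, and Kuperberg's definition reads
$$\mathrm{Ku}(M,f;H)=\prod_j\lambda\Big(\prod_{p\in\mu_j}S^{s_p}(\Lambda_p)\Big),\qquad s_p=2\big(\theta_\eta(p)-\theta_\mu(p)\big)+\tfrac12 . \tag{5}$$
Each lower curve carries a copy of $\Lambda$, whose Sweedler factors $\Lambda_p$ are assigned in order to its crossings. The inner product follows the order along $\mu_j$. The integer $s_p$ is even exactly when the tangents of $\eta$ and $\mu$ form a positive basis.

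Kuperberg [Ku] proved that (5) depends only on $(M,f)$. He also showed that framings with the same spin structure differ by an integer degree, and that changing this degree by one multiplies the invariant by $q^{\pm1}$. In particular, $\mathrm{Ku}(S^3,f;H)$ is a power of $q$ whose exponent is independent of $H$.

**Index rule.** Suppose $b$ is given near the curves, with total rotation $1/2$ on each, and near the boundary of a disc $\Omega$ whose interior misses the curves. Then $b$ extends over $\Omega$ without zeros exactly when the tangent of $\partial\Omega$ makes one turn relative to $b$. In this count:

* a right-angled corner contributes $1/4$;
* a boundary arc on a curve $c$ contributes $\theta_c(\text{end})-\theta_c(\text{start})$;
* there is an extra $-1$ if that arc contains the base point and $\Omega$ lies on the right of $c$.

To check the last two items, take $b=(x,-y)$ and let $c$ be the $x$-axis. Passing the saddle on the left changes the relative angle by $-1/2$, which equals the jump of $\theta_c$. Passing on the right changes it by $+1/2$, and $\partial\Omega$ traverses that side backwards.

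## 5. Proof of Theorem B

### 5.1. Even links

Let $A$ be finite-dimensional, unimodular and quasitriangular. Its ribbon extension $\tilde A=A\oplus Av$ [RT] is unimodular, with right cointegral $a+a'v\mapsto\lambda_A(a)$. For even $L$ put $J_A(L)=J_{\tilde A}(L)$. That even links need no ribbon element is Sawin's observation [Sa].

The writhe and rotation number of a knot diagram have opposite parity. Hence an even link has a blackboard-framed diagram in which every component makes one clockwise turn in total. Choose base points. Let $\theta$ be the clockwise angle of the tangent from the upward vertical, in turns, lifted continuously along each component from its base point.

The usual bead rule [KR] then takes the following form. At each crossing place
$$\big(1\otimes S^{\lfloor2(\theta_{\rm over}-\theta_{\rm under})\rfloor}\big)R, \tag{6}$$
with the first leg on the overstrand. Multiply the beads from left to right along each component, and apply $\lambda_A$.

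To see this, note that a bead at a vertical tangent is moved to the base point at the cost of $S^{-2\theta}$, while $(S\otimes S)R=R$ and $(1\otimes S^{-1})R=R^{-1}$. With one clockwise turn, no pivot is left over. In particular, the two meanings of $J_A$ agree when $A$ is ribbon.

For $A=D(H)=H^{*\rm cop}\bowtie H$ we use
$$R=\sum_i e^i\otimes S(e_i),\qquad \lambda_D(\phi h)=\phi(\Lambda)\lambda(h)\quad(\phi\in H^*,\ h\in H),$$
where $e_i,e^i$ are dual bases. This $R$ is the inverse flip of the usual $R$-matrix. The usual one would replace $M$ by $-M$.

### 5.2. Reduction to one bridge per component

Let $\mathcal H$ be the Hopf link with both framings zero.

**Lemma 3.** After adding split copies of $\mathcal H$ and sliding handles, any even link becomes an even link with exactly one maximum on each component.

*Proof.* Suppose a component $K$ has at least two maxima. Raise two of them above the rest of the link. Arrange them as adjacent caps whose two middle strands are antiparallel, and replace them by two nested caps. This oriented band move splits $K$ into $K_1$ and $K_2$ without changing the number of maxima.

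Add a $0$-framed round circle $O$ around the tops of the two nested caps. Give $K_2$ framing $0$, and give $K_1$ the even framing $\mathrm{fr}(K)-2\,\mathrm{lk}(K_1,K_2)$.

Slide $K_1$ over $K_2$ along the short arc between the two tops. This restores $K$ and makes $O$ a $0$-framed meridian of $K_2$. Slides over $O$ then split off $K_2\cup O$ as a copy of $\mathcal H$ [GS, §5.1]. So the new link is slide-equivalent to $L\sqcup\mathcal H$.

It has one more maximum and two more components than $L$. Induct on the number of maxima minus the number of components. ∎

These operations change the trace of the surgery only by connected sums with $S^2\times S^2$. They therefore preserve the boundary spin structure.

**Proposition 4.** Let $L$ be even, with one maximum on each component. Then $M$ has a framing $f_L$, inducing the spin structure of the trace, such that $\mathrm{Ku}(M,f_L;H)=J_{D(H)}(L)$ for all $H$.

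*Proof.* Put $L$ in bridge position. It then has a diagram in which each component consists of one overpass, from a point $P_i$ to a point $P_i'$, and one underpass back to $P_i$.

At $P_i'$ we may insert a curl whose crossing is met first from above. At $P_i$ we may insert one met first from below. All four kinds of curl are thus available without creating new bridges. So we may assume that the framing is the blackboard framing and that each component makes one clockwise turn. Make the crossings orthogonal and base the components at the $P_i$.

*The Heegaard diagram.* Remove small discs about $P_i$ and $P_i'$ from the projection sphere, and join the two boundary circles by a tube. Close the overpass to a curve $\eta_i$, and the underpass to a curve $\mu_i$, by disjoint arcs through the tube.

This is a Heegaard diagram of $M$. Indeed, the exteriors of the two trivial tangles are handlebodies, with the bridge discs as meridian discs. Each surgery solid torus is a product region between their two annuli. For the blackboard framing, this product carries the boundary arc of one bridge disc to an arc disjoint from the other.

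We take the handlebody on the viewer's side as the lower one. Thus clockwise is the positive sense on $\Sigma$.

*The combing.* On the planar part let $b$ be the constant upward field, with its zero of index $2$ at infinity. Put the base points of $\eta_i$ and $\mu_i$ in the tube. Extend $b$ along the two arcs in the tube so that both curves have total rotation $1/2$, and so that $\theta_{\eta_i}$ and $\theta_{\mu_i}$ equal $\theta$ on the planar part.

If $\theta$ runs from $t$ to $t'$ on the overpass, it runs from $t'$ to $t+1$ on the underpass. The two arcs cut the tube into two strips, one on the left of both curves and one on the right of both. In the index rule, the long sides of the left strip contribute
$$(t-t')+(t'-t-1)=-1 .$$
Those of the right strip contribute $1-2=-1$. Each end of a strip consists of two corners and a semicircle, and contributes $\frac14+\frac12+\frac14=1$.

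Both totals are $1$, so $b$ extends over both strips. An arc across the left strip joins the base points. The diagram is therefore simple, and defines a framing $f_L$.

*The value.* By (6), the crossing $p$ carries $\sum e^i\otimes S^{s_p}(e_i)$, with $s_p$ as in (5). Along each component, all beads from $H^*$ precede all beads from $H$. Applying $\lambda_D(\phi h)=\phi(\Lambda)\lambda(h)$ gives exactly (5).

*The spin structure.* On the planar part away from infinity, the first vector of $f_L$ is constant and the second avoids one direction. So $f_L$ is homotopic there to the constant framing of $\mathbb R^3$. The spin structure of the trace also restricts to that of $\mathbb R^3$. This part contains the meridians of $L$, which generate $H_1(M;\mathbb Z/2)$. Hence the two spin structures agree. ∎

Since $\mathcal H$ presents $S^3$, Proposition 4 shows that $J_{D(H)}(\mathcal H)$ is a fixed power of $q$. Lemma 3, Proposition 4 and Kuperberg's formula for a change of degree now give the identity in Theorem B.

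### 5.3. Gauge invariance

By Kaplan's theorem, every spin 3-manifold has an even surgery presentation [GS, §5.7]. It thus suffices to show that $q$ and $J_{D(H)}(L)$ are gauge invariants. By [Sc], we need only compare $H$ with a twist $H_F$. Here $F=F^1\otimes F^2$ is a normalized 2-cocycle and $\Delta_F=F\Delta F^{-1}$.

We keep $\Lambda$, and normalize the right cointegral $\lambda_F$ of $H_F$ by $\lambda_F(\Lambda)=1$. Define the character $\chi$ by $\Lambda h=\chi(h)\Lambda$.

*The scalar $q$.* We have $S_F=uS(\cdot)u^{-1}$ with $u=F^1S(F^2)$. Thus $q_F=q\,\chi(Su)/\chi(u)$. The element $F$ defines a normalized 2-cocycle on the group of characters of $H$, so $F(\chi,\chi^{-1})=F(\chi^{-1},\chi)$. Hence $q_F=q$.

*A categorical description of $J$.* Draw $L$ as the closure of a tangle of $m$ arcs, each with adjacent endpoints at the bottom and making half a clockwise turn. Colour a point of arc $i$ with vertical tangent and angle $\theta$ by the $(1-2\theta)$-fold left dual of a module $X_i$. Duality and braiding alone then give a dinatural map $\bigotimes_i(X_i^*\otimes X_i)\to\mathbf 1$. This defines a morphism $\mathcal L^{\otimes m}\to\mathbf 1$, where
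$$\mathcal L=\int^XX^*\otimes X=D(H)^* .$$
By (6), its composite with $\lambda_D^{\otimes m}$ is $J_{D(H)}(L)$. The morphism $\lambda_D:\mathbf 1\to\mathcal L$ is the integral of the Hopf algebra $\mathcal L$, which is unique up to a scalar [Ly, Ke].

The twist induces a braided equivalence of centres $\operatorname{Rep}D(H)\simeq\operatorname{Rep}D(H_F)$. It remains to check that this equivalence preserves the normalization of $\lambda_D$.

*Normalization.* The product $I=\Lambda\cdot\lambda$ is a two-sided integral of $D(H)$ [Ra], and $\lambda_D(I)=\lambda(S^{-2}\Lambda)=q^{-1}$. Being central, $I$ is a natural endomorphism of the identity functor, or equivalently a morphism $\mathcal L\to\mathbf1$. So it suffices to show that $I$ corresponds to $I_F=\Lambda\cdot\lambda_F$.

View $D(H)$-modules as Yetter–Drinfeld modules, with $\phi\cdot x=\phi(x_{[1]})x_{[0]}$ and
$$(hx)_{[0]}\otimes(hx)_{[1]}=h_{(2)}x_{[0]}\otimes h_{(3)}x_{[1]}S^{-1}(h_{(1)}).$$
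Write $F^{-1}=G^1\otimes G^2$. The equivalence keeps the $H$-action and changes the coaction to
$$x\mapsto F^1(G^2x)_{[0]}\otimes F^2(G^2x)_{[1]}G^1 .$$
It preserves underlying vector spaces and the trivial module. It therefore identifies $D(H_F)$ with $D(H)$ as augmented algebras, and $I_F$ with a multiple of $I$.

The displayed formulas give $I_F=\Lambda\cdot\psi$, where
$$\psi(h)=\chi\big(F^1G^2_{(2)}\big)\,\lambda_F\big(F^2G^2_{(3)}\,h\,S^{-1}(G^2_{(1)})G^1\big).$$
Hence $\psi$ is a multiple of $\lambda$. Moreover,
$$\psi(\Lambda)=\chi\big(G^2_{(2)}S^{-1}(G^2_{(1)})\big)\,\chi(G^1)=1 .$$
So $\psi=\lambda$ and $I_F=I$. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

### 6.1. The state sum

Let $\mathcal T$ be a one-vertex triangulation of $M$ in which every tetrahedron has its vertices ordered $0123$ and the gluings preserve the order. The vertices of the vertex link are the initial and terminal ends of the edges. Assume that the normal curve separating the initial ends from the terminal ends is connected. It then bounds a *terminal disc* containing all the terminal ends. These triangulations are dual to the closed normal o-graphs of [BP, MuST].

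Let $n(e)$ be the number of times an edge $e$ occurs as edge $02$ or $13$ of a tetrahedron. A *weight* is an integral 2-chain $k$ such that
$$(\partial k)(e)=n(e)/2-1\quad\text{for every edge }e. \tag{7}$$
This is the condition $\delta x=c_P$ of [MuST, §3]. Every $M$ has such a pair $(\mathcal T,k)$ [BP].

Assign a copy of $H$ to each face. A tetrahedron is *positive* if its vertex order gives the orientation of $M$. Assign operators to tetrahedra as follows.

| Sign | Inputs $x,y$ | Outputs | Image of $x\otimes y$ |
|---|---|---|---|
| $+$ | $013,\ 123$ | $012,\ 023$ | $x_{(1)}\otimes x_{(2)}y$ |
| $-$ | $012,\ 023$ | $013,\ 123$ | $x_{(1)}\otimes S(x_{(2)})y$ |

Each face $\sigma$ is an input once and an output once. Insert $S^{2k(\sigma)}$ on it and contract. The result is $Z(\mathcal T,k;H)$. This is the network of [MST] on the dual triangulation, up to conventions for the order of legs and the orientation of $M$.

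### 6.2. A Heegaard diagram

In each face $\sigma$, draw an arc $a_\sigma$ through the interior from the first vertex to the second. It cuts $\sigma$ into a sliver $\sigma'$ along the first edge and a remainder $\sigma''$.

In each tetrahedron span two discs. One is a bigon between $a_{012}$ and $a_{013}$. The other is a triangle bounded by $a_{023}$, $a_{123}$ and the arc in the input face $x$. They cut the tetrahedron into balls $C_1,C_2,C_3$, which meet its boundary in
$$012'\cup013',\qquad 012''\cup023'\cup123',\qquad 013''\cup023''\cup123''$$
respectively. Each disc has exactly one side on an output face $\sigma$; call that disc $D_\sigma$.

The vertex, the arcs and the discs form a 2-complex $X$. Its complement is decomposed into the cells $C_j$, the cells $\sigma'$ and $\sigma''$, and the open edges of $\mathcal T$. Sending each cell to its corner at its last vertex gives an incidence-preserving bijection onto the cells of the open terminal disc. So the exterior of $X$ is a thickening of the dual 2-complex of that disc. This complex is planar and contractible, hence collapsible, and the exterior is a ball.

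We obtain a Heegaard diagram of $M$. The surface $\Sigma$ bounds a neighbourhood of the 1-skeleton of $X$, the lower curve $\eta_\sigma$ is a meridian of $a_\sigma$, and the upper curve is $\mu_\sigma=D_\sigma\cap\Sigma$.

The regions of the diagram correspond to the components of the complement of $X$ in the vertex link. The corners of the $C_j$ at vertex $j$ make up the terminal disc, which gives a region $\Omega_\infty$. For $i<j$, the corner of $C_j$ at vertex $i$ is a wedge about the initial end of edge $ij$. These wedges fit together into one disc region $\Omega_e$ for each edge $e$.

Orient $\eta_\sigma$ by the right-hand rule about $a_\sigma$. Orient $\mu_\sigma$ to run positively along its output side $a_\sigma$, and call the resulting crossing $o_\sigma$. Going round $\eta_\sigma$, we pass $\sigma''$, then $o_\sigma$, then $\sigma'$, and then the adjacent discs of the next tetrahedron. If there are two such discs, the bigon comes first. The left side of $\mu_\sigma$ is the side facing $\sigma''$.

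Put the base point of $\eta_\sigma$ just before $o_\sigma$, and that of $\mu_\sigma$ just after $o_\sigma$. A short arc on the left of both curves joins them.

Now insert the identity (1) on every face of the state sum, after $S^{2k(\sigma)}$. Writing $k=k(\sigma)$, the face $\sigma$ contributes $\lambda$ applied to
$$S^{2k+1}(x_{(1)})\Lambda_{(1)},\qquad S^{2k+1}(y)S^{2k+1}(x_{(2)})\Lambda_{(1)},\qquad\text{or}\qquad S^{2k+1}(y)S^{2k+2}(x_{(2)})\Lambda_{(1)}. \tag{8}$$
The three cases are a bigon, a triangle in a positive tetrahedron, and a triangle in a negative one. The inputs $x,y$ are the factors $\Lambda_{(2)}$ of their own faces.

This is expression (5) for our diagram, with the exponents $s_p$ displayed in (8). It remains to find a combing with these exponents.

### 6.3. The combing

The exponents in (8) are even exactly at the positive crossings. We can therefore choose $b$ near the curves to realize them, with total rotation $1/2$ on each curve.

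Apply the index rule, collecting the terms at each corner. A corner $p$ where the boundary passes from a lower curve to an upper curve contributes $s_p/2$. A corner of the other kind contributes $(1-s_p)/2$. So an arc of an upper curve, from $p$ to the next crossing $p'$, contributes
$$\tfrac12(1+s_p-s_{p'})\ \text{ on its left},\qquad \tfrac12(1-s_p+s_{p'})\ \text{ on its right}.$$
The two base points add $-1$ on the right of the arc leaving $o_\sigma$, and $-1$ on the left of the arc entering $o_\sigma$.

These arcs are the corners of $D_\sigma$. In the table, "$ij:t$" means that the region of edge $ij$ receives $t$, and a dash denotes $\Omega_\infty$.

| Disc | Corner | Left | Right |
|---|---|---|---|
| bigon, $\sigma=01j$ | 1 | $1j:\ -k$ | – |
| | 0 | $0j:\ k$ | $01:\ -k$ |
| triangle, $\sigma=023$ | 2 | $23:\ -k$ | – |
| | 1 | $13:\ \frac12$ | $12:\ \frac12$ |
| | 0 | $03:\ k$ | $02:\ -k$ |
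| triangle, $\sigma=123$ | 2 | $23:\ -k$ | – |
| | 0 | $03:\ 0$ | $02:\ 1$ |
| | 1 | $13:\ k+\frac12$ | $12:\ -k-\frac12$ |

Let $n_{ij}^\pm$ count the occurrences of $e$ as edge $ij$ of a tetrahedron of sign $\pm$. The rotation along $\partial\Omega_e$ is
$$-(\partial k)(e)+\tfrac12(n_{13}^++n_{13}^-)+\tfrac12(n_{12}^+-n_{12}^-)+n_{02}^- .$$
Count the faces whose first edge is $e$, once as inputs and once as outputs. This gives $n_{12}^++n_{02}^-=n_{02}^++n_{12}^-$. The rotation is therefore $-(\partial k)(e)+n(e)/2$, which equals $1$ by (7).

Thus $b$ extends without zeros over every $\Omega_e$. By the Poincaré–Hopf theorem its index in $\Omega_\infty$ is $2$, so it extends there with a single zero. The diagram is simple, and Theorem C follows. ∎

## 7. Proofs of Theorem D and Corollary E

Let $H=\mathfrak u^{\le0}$. Its double, with the $R$-matrix of §5.1, is the standard version of $\mathfrak u$ with two copies $K_\beta,K'_\beta$ of the Cartan part. In it, $[E_i,F_i]$ is proportional to $K_{\alpha_i}-K'_{-\alpha_i}$. The $R$-matrix is that of $\mathfrak u$, with $K$ in the first leg and $K'$ in the second.

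The grouplike elements $K_\beta K'_{-\beta}$ are central. The modules on which they act trivially form $\operatorname{Rep}\mathfrak u$. For $a\in Q/\ell Q$, let $\mathbb C_a$ be the one-dimensional module with $K_\beta=\zeta^{(a,\beta)}$ and $K'_\beta=\zeta^{-(a,\beta)}$. The braiding on $\mathbb C_a\otimes\mathbb C_{a'}$ is $\zeta^{-(a,a')}$, and the double braiding of $\mathbb C_a$ with any $\mathfrak u$-module is trivial.

By the hypotheses on $\ell$, each character of the central group $\{K_\beta K'_{-\beta}\}$ occurs on exactly one $\mathbb C_a$. Hence there is a braided equivalence
$$\operatorname{Rep}D(H)\simeq\operatorname{Rep}\mathfrak u\boxtimes\mathcal P,$$
where $\mathcal P$ is the pointed category spanned by the $\mathbb C_a$. In particular, $D(H)$ is ribbon. For $\mathfrak{sl}_2$, compare [CK].

The surgery invariant of $\mathcal P$ is the Gauss sum (cf. [MOO])
$$\gamma(M)=\frac{G(L)}{G(U_+)^{b_+}G(U_-)^{b_-}},\qquad G(L)=\sum_{a\in(Q/\ell Q)^m}\zeta^{-\sum_{i,j}B_{ij}(a_i,a_j)}. \tag{9}$$
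The standard evaluation of Gauss sums of odd modulus gives $|\gamma(M)|=|H_1(M;\mathbb Z/\ell)|^{r/2}$. If $\det B$ is coprime to $\ell$, diagonalizing modulo $\ell$ gives $G(L)=\left(\frac{\det B}{\ell}\right)^rG(U_+)^m$. In that case $\gamma(M)=\left(\frac{|H_1(M)|}{\ell}\right)^r$.

The coend of a Deligne product, and its integral, are the products of those of the factors. So $\mathrm{Hen}_{D(H)}=\gamma\cdot\mathrm{Hen}_{\mathfrak u}$.

By [CC, §2.4], the numbers $q$ and $J_{D(H)}(U_\pm)$ are powers of the value of a character of $H$ on a grouplike element. Here they are therefore powers of $\zeta$. Theorem B now gives $\mathrm{Ku}(M,f;H)=\zeta^j\,\mathrm{Hen}_{D(H)}(M)$ for some integer $j$. Theorems A and C complete the proof of Theorem D. ∎

**Examples.** For the lens space $L(\ell,1)$, the link evaluation is $\sum d_\mu^2\neq0$, while $|\gamma|=\ell^{r/2}$. So the formula is false without $\gamma$, already for $\mathfrak{sl}_2$.

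For $\mathbb{RP}^3$, Kuperberg's invariant is $\operatorname{Tr}S$ up to a power of $q$. For $\mathfrak{sl}_2$, a direct computation gives
$$\operatorname{Tr}S=\sum_{j=0}^{\ell-1}(-\zeta^{-1})^j=\frac{2}{1+\zeta^{-1}} .$$
This agrees with Theorem D, since $\tau(\mathbb{RP}^3)=\left(\frac2\ell\right)(1+\zeta^{-1})^{-1}$ up to a power of $\zeta$.

**Proof of Corollary E.** We follow the strategy used for $\mathfrak{sl}_2$ in [CYZ, CK]. The $\mathbb Z[\zeta]$-subalgebra generated by the $K_\beta$ and $F_i$ is a finitely generated projective form of $H$, stable under $\Delta$ and $S^{\pm1}$. The state sum is the trace of an operator on a tensor power of this form, so it lies in $\mathbb Z[\zeta]$. By Theorem D, $|H_1(M)|^N\tau(M)\in\mathbb Z[\zeta]$.

On the other hand, $\langle L\rangle\in\mathbb Z[\zeta]$, and the usual Gauss sum calculation gives $\langle U_+\rangle\langle U_-\rangle=\pm\ell^r/\delta(\rho)^2$ [Le]. Hence $\tau(M)\in\mathbb Z[\zeta][1/\ell]$. Since $|H_1(M)|$ and $\ell$ are coprime, $\tau(M)\in\mathbb Z[\zeta]$. ∎
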